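\documentclass{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{The Range of Log-Concavity and Brunn--Minkowski Inequalities for the Complex Hessian Eigenvalue Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The first eigenfunction of the complex $\sigma_k$-Hessian operator on a smooth uniformly convex domain in $\C^n$ is known to be log-concave for $k=1,2$. We show that these are the only such values: for all $3\le k\le n$ it can have a nonconvex sublevel set. Nevertheless, the complex Monge--Amp\`ere eigenvalue satisfies the Brunn--Minkowski inequality, even in logarithmic form, on balanced convex domains in every dimension. We determine the equality cases of this Brunn--Minkowski inequality and of the one proved by Chen, Li and Ma for $k=2$.
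\end{abstract}

\noindent\textbf{Keywords:} complex Hessian eigenvalue, nonconvex sublevel sets, Brunn--Minkowski inequality, plurisubharmonic geodesics

\section{Introduction}

Two facts about the first Dirichlet eigenvalue of the Laplacian on convex domains go back to Brascamp and Lieb \cite{BL}: the eigenfunction is log-concave, and the eigenvalue obeys a Brunn--Minkowski inequality. Colesanti \cite{Col} found the equality case. For the real Monge--Amp\`ere operator the inequality is due to Salani \cite{Sal05}; see Le \cite{Le} for general convex domains. For the real $\sigma_2$ operator both facts were proved in $\R^3$ in \cite{LMX,Sal12}, and in higher dimensions by Li--Ma--Qiu--Salani \cite{LMQS}.

We consider the complex problem. Write $Hu=(u_{i\bar j})$. For $\Omega\subset\C^n$ and $1\le k\le n$, the first eigenvalue and eigenfunction are determined by
\begin{equation}\label{eq:eigen}
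\sigma_k(Hu)=\lambda_k(\Omega)(-u)^k,\quad Hu\in\Gamma_k,\quad u<0\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega .
\end{equation}
With $\Omega_t=(1-t)\Omega_0+t\Omega_1$, the Brunn--Minkowski inequality reads
\begin{equation}\label{eq:BM}
\lambda_k(\Omega_t)^{-\frac1{2k}}\ge(1-t)\lambda_k(\Omega_0)^{-\frac1{2k}}+t\lambda_k(\Omega_1)^{-\frac1{2k}} .
\end{equation}
On smooth uniformly convex domains, Zhang--Zhou \cite{ZZ} proved that $-\log(-u)$ is strictly convex when $k=n=2$. Chen--Li--Ma \cite{CLM} extended this to $k=2$ and all $n$, and deduced \eqref{eq:BM} for $k=2$. Power convexity for $\det Hu=1$ in $\C^2$ is treated in \cite{ZZ2,CHS}. In the negative direction, \cite{LMQS} gives a uniformly convex domain in $\R^4$ on which the solution of the real equation $\sigma_3(D^2u)=1$ has a nonconvex sublevel set. We know of no earlier result on either question for \eqref{eq:eigen} with $k\ge3$.

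Our first theorem settles the question of log-concavity for all remaining $k$ and $n$.

\begin{theorem}\label{thm:nonconvex}
Let $3\le k\le n$. There is a bounded, smooth, uniformly convex domain $\Omega\subset\C^n$ on which the solution of \eqref{eq:eigen} has a nonconvex sublevel set. For every $n\ge3$ there is also such a domain for the plurisubharmonic solution of $\det Hu=1$, $u|_{\partial\Omega}=0$.
\end{theorem}

On these domains no strictly increasing function of $u$ is convex. In view of \cite{BL,CLM}, \emph{the first eigenfunction is log-concave on all smooth uniformly convex domains if and only if $k\le2$.}

The proof of \eqref{eq:BM} through log-concavity therefore stops at $k=2$. The inequality itself goes further. A convex domain is \emph{balanced} if it is invariant under $z\mapsto e^{i\theta}z$; the bounded ones are the unit balls of complex norms. For two such domains with support functions $h_0,h_1$, the logarithmic combination of \cite{BLYZ} is
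\begin{equation}\label{eq:logsum}
K_t=\{N_t<1\}\subset\Omega_t,\qquad
N_t(z)=\max_{|\xi|=1}\frac{|\langle z,\xi\rangle|}{h_0(\xi)^{1-t}h_1(\xi)^t}.
\end{equation}
On nonsmooth convex domains, $\lambda_k$ is defined by continuity (Section \ref{sec:spectral}).

\begin{theorem}[Logarithmic Brunn--Minkowski inequality]\label{thm:logBM}
Let $\Omega_0,\Omega_1\subset\C^n$ be bounded balanced convex domains and let $0<t<1$. Then
\begin{equation}\label{eq:logBM}
\lambda_n(K_t)\le\lambda_n(\Omega_0)^{1-t}\lambda_n(\Omega_1)^t .
\end{equation}
Moreover \eqref{eq:BM} holds for $k=n$, with equality if and only if $\Omega_1$ is a dilate of $\Omega_0$.
\end{theorem}

We also complete the inequality of \cite{CLM} by finding its equality case.

\begin{theorem}\label{thm:equality}
Let $\Omega_0,\Omega_1\subset\C^n$, $n\ge2$, be bounded, smooth and uniformly convex, and let $0<t<1$. For $k=2$, equality holds in \eqref{eq:BM} if and only if $\Omega_0$ and $\Omega_1$ are homothetic.
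\end{theorem}

We do not decide \eqref{eq:BM} for $3\le k<n$, or for $k=n\ge3$ on domains that are not balanced.

For Theorem \ref{thm:nonconvex} the main case is $k=n$. A holomorphic shear, of a kind familiar from the theory of convex mappings \cite{RS}, preserves the equation and makes the ball almost flat in $n-1$ directions at one boundary point. We add a small corrugation there and blow up. The limit is a real Monge--Amp\`ere equation in a half-space, in which one flat direction is only a parameter. The second variation in that parameter contains a $2\times2$ tangential Hessian determinant, which changes sign and requires $n-1\ge2$. The strategy of transferring a midpoint defect from a Monge--Amp\`ere model by comparison also appears in Qiu's work on the special Lagrangian equation \cite{Qiu}. For eigenfunctions there is no global comparison principle, and we replace it by a stability estimate with linear rate.

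Theorem \ref{thm:logBM} rests on Berndtsson's complex Pr\'ekopa theorem \cite{Ber06}. Berman--Berndtsson \cite{BB1,BB2} combined that theorem with the linearity of energy along geodesics to prove functional inequalities on a fixed domain. We use their idea with a varying domain. The analogue of \eqref{eq:logBM} for volume is due to Cordero-Erausquin and Rotem \cite{CE,Rot}.

\medskip
\textbf{Notations.}
\begin{itemize}
\item Convexity always refers to $\R^{2n}$. A smooth domain is uniformly convex if its boundary has positive definite second fundamental form.
\item $\B_r$ is the ball of radius $r$ about $0$, and $\B=\B_1$. We write $z=(z',z_n)$ and $z_j=x_j+iy_j$.
\item $\varphi^\pm=\max(\pm\varphi,0)$, and $dd^c$ is normalized by $(dd^c\varphi)^n=\det H\varphi\,dV$.
\end{itemize}

\section{Preliminaries}

\subsection{Admissibility}

Let $\Gamma_k$ be the cone of Hermitian matrices with $\sigma_1,\dots,\sigma_k>0$. A function is admissible if its complex Hessian lies in $\Gamma_k$. For $M\in\Gamma_k$ the Newton tensor $T_{k-1}(M)$ is positive definite. Put $a(M)=\frac1k\sigma_k(M)^{1/k-1}T_{k-1}(M)$. G{\aa}rding's inequality \cite{Gar} says that
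\begin{equation}\label{eq:garding}
\tr\bigl(a(M)M'\bigr)\ge\sigma_k(M')^{1/k}\qquad(M,M'\in\Gamma_k),
\end{equation}
with equality for $M'=M$.

If $k=n$, then $\det a=n^{-n}$ and $\tr a\ge1$. Thus, for smooth strictly plurisubharmonic $w$, the operator $h\mapsto\tr(a(Hw)Hh)$ has a real coefficient matrix of constant determinant. For $h\in C^2(D)\cap C(\overline D)$, the Alexandrov maximum principle \cite[Theorem 9.1]{GT} gives
\begin{equation}\label{eq:ABP}
\tr\bigl(a(Hw)Hh\bigr)\ge-f\quad\Longrightarrow\quad
\sup_Dh\le\sup_{\partial D}h^++C\|f\|_{L^{2n}(D)},
\end{equation}
where $C$ depends only on $n$ and $\operatorname{diam}D$.

\subsection{Spectral input}\label{sec:spectral}

The following result of Chu--Liu--McCleerey builds on work of Badiane--Zeriahi \cite{BZ}.

\begin{theorem}[{\cite[Theorems 1.1 and 1.2]{ChLM}}]\label{thm:spectral}
Let $D\subset\C^n$ be a bounded, smooth, strongly pseudoconvex domain. Then \eqref{eq:eigen} has a solution $u\in C^\infty(D)\cap C^{1,1}(\overline D)$. The number $\lambda_k(D)>0$ is unique, and $u$ is unique up to a positive factor. Every admissible $\varphi\in C^2(\overline D)$ vanishing on $\partial D$ satisfies
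\begin{equation}\label{eq:rayleigh}
\lambda_k(D)\int_D|\varphi|^{k+1}\le\int_D|\varphi|\,\sigma_k(H\varphi).
\end{equation}
\end{theorem}

Suppose that $u'$ is negative and admissible near $\overline D$, with $\sigma_k(Hu')=\lambda'|u'|^k$. At a point where $u/u'$ attains its maximum $c>0$ we have $Hu\ge cHu'$. Hence
\begin{equation}\label{eq:mono}
\lambda_k(D)\ge\lambda' .
\end{equation}

For a bounded convex domain $K$, define $\lambda_k(K)$ as the supremum of $\lambda_k(D')$ over smooth uniformly convex $D'\supset\overline K$. By \eqref{eq:mono} and scaling, this extends the previous definition. The extension is monotone, translation invariant and homogeneous of degree $-2k$, hence continuous in the Hausdorff metric. Also $\lambda_k(K)\le\lambda_k(D)$ for every smooth strongly pseudoconvex $D\subset K$.

\subsection{Geodesics and the complex Pr\'ekopa theorem}

Let $\mathcal P$ be the class of plurisubharmonic functions $\varphi$ on $\C^n$ with $\varphi-\log^+|z|$ bounded. These are the bounded semipositive metrics on $\mathcal O(1)\to\mathbb P^n$. We call $(\varphi_t)_{0\le t\le1}\subset\mathcal P$ a \emph{subgeodesic} if $|\varphi_t-\varphi_{t'}|\le C|t-t'|$ and $\varphi_{\re\tau}(z)$ is plurisubharmonic in $(\tau,z)$ for $0<\re\tau<1$. The Monge--Amp\`ere energy $\mathcal E$ on $\mathcal P$ is defined up to a constant by
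\begin{equation}\label{eq:energy}
\mathcal E(\psi)-\mathcal E(\varphi)=\sum_{j=0}^n\int_{\C^n}(\psi-\varphi)(dd^c\psi)^j\wedge(dd^c\varphi)^{n-j}.
\end{equation}

\begin{theorem}[{\cite[Sections 2.2 and 2.4]{Ber15}}]\label{thm:geodesic}
Any $\varphi_0,\varphi_1\in\mathcal P$ are joined by a subgeodesic, called the geodesic, which dominates every subgeodesic $(\psi_t)$ with $\psi_0\le\varphi_0$ and $\psi_1\le\varphi_1$. The energy is convex along subgeodesics and affine along geodesics.
\end{theorem}

\begin{theorem}[{\cite{Ber06}}]\label{thm:prekopa}
Let $\mathcal D\subset\C\times\C^n$ be a pseudoconvex domain whose slices $\mathcal D_\tau$ are bounded and satisfy $c\mathcal D_\tau\subset\mathcal D_\tau$ for all $c\in\C$ with $|c|\le1$. Let $\psi$ be plurisubharmonic and bounded below on $\mathcal D$, with $\psi(\tau,e^{i\theta}z)=\psi(\tau,z)$. Then $-\log\int_{\mathcal D_\tau}e^{-\psi}$ is subharmonic in $\tau$.
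\end{theorem}

This is \cite[Theorem 1.1]{Ber06} at $z=0$, where the weighted Bergman kernel equals $1/\int_{\mathcal D_\tau}e^{-\psi}$.

\section{A model problem in the half-space}

In this section $n\ge3$ and $p\in\{0,n\}$. For $Z\in\C^n$ put
\[
X=(\re Z_1,\re Z_2),\qquad Y=\re Z_n,\qquad H_\infty=\operatorname{diag}(1,\dots,1,Y^p).
\]
For a function $\phi(X,Y)$, the symbols $\nabla,\Delta,D^2$ refer to $X$. If $I+D^2\phi>0$, the Schur complement formula gives
\begin{equation}\label{eq:schur}
\det(H_\infty+4H\phi)-Y^p=\det(I+D^2\phi)\,\mathcal N[\phi],
\end{equation}
where
\[
\mathcal N[\phi]=Y^p+\phi_{YY}-\bigl\langle(I+D^2\phi)^{-1}\nabla\phi_Y,\nabla\phi_Y\bigr\rangle-\frac{Y^p}{\det(I+D^2\phi)} .
\]

\subsection{An approximate solution}

Let $A(Y)$ be the positive solution of $A''=Y^pA$ on $[0,\infty)$ that decreases from $A(0)=1$ to $0$. By comparison, $A\le e^{1-Y}$. The problem
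\[
B''-2Y^pB=-Y^pA^2,\qquad B(0)=0,
\]
has the subsolution $0$ and the supersolution $A$, so it has a solution with $0\le B\le A$. At an interior zero we would have $B''<0$, which is impossible. Therefore
\begin{equation}\label{eq:Bpos}
B(1)>0 .
\end{equation}
Integrating the two equations shows that $A'$ and $B'$ are $O((1+Y)^pe^{-Y})$. Set $g=\cos X_1+\cos X_2$ and
\begin{equation}\label{eq:phis}
\phi^s=sAg+s^2\Bigl(\tfrac12A^2|\nabla g|^2-B\cos X_1\cos X_2\Bigr),\qquad
g^s=\phi^s|_{Y=0}=sg+\tfrac12s^2|\nabla g|^2 .
\end{equation}

\begin{lemma}\label{lem:approx}
There is a constant $C_0$ such that $|\mathcal N[\phi^s]|\le C_0|s|^3e^{-Y/2}$ on $\{Y\ge0\}$ for all small $|s|$.
\end{lemma}

\begin{proof}
Let $L_0=\partial_Y^2+Y^p\Delta$. Up to cubic terms,
\[
\mathcal N[\phi]=L_0\phi-|\nabla\phi_Y|^2-Y^p\bigl((\Delta\phi)^2-\det D^2\phi\bigr).
\]
The function $f=Ag$ satisfies $L_0f=0$. Consequently
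\[
L_0\bigl(\tfrac12|\nabla f|^2\bigr)=|\nabla f_Y|^2+Y^p|D^2f|^2
=|\nabla f_Y|^2+Y^p\bigl((\Delta f)^2-2\det D^2f\bigr).
\]
Moreover,
\[
L_0(-B\cos X_1\cos X_2)=Y^pA^2\cos X_1\cos X_2=Y^p\det D^2f .
\]
So the coefficients of $s$ and $s^2$ in $\mathcal N[\phi^s]$ vanish. The remainder is at most $C|s|^3(1+Y^p)(A+|A'|+B+|B'|)$.
\end{proof}

\subsection{A comparison lemma}

\begin{lemma}\label{lem:compare}
Fix a small $|s|$. Let $O_j\subset\{Y>0\}$ be open, let $H_j$ be Hermitian matrix fields on $O_j$, and let $\phi_j\in C^2(O_j)\cap C(\overline{O_j})$ be uniformly bounded, with $H_j+4H\phi_j>0$. Assume that, uniformly on bounded sets,
\[
H_j-H_\infty\to0,\quad \det(H_j+4H\phi_j)-Y^p\to0\ \text{ in }O_j,\qquad \phi_j-\phi^s\to0\ \text{ on }\partial O_j .
\]
Then $|\phi_j-\phi^s|\le4C_0|s|^3+o(1)$ in $O_j$, uniformly on bounded sets.
\end{lemma}

\begin{proof}
Let $M$ bound all $|\phi_j-\phi^s|$. Put $\theta=4(1-e^{-Y/2})$, so that $\theta''=-e^{-Y/2}$. For $\alpha>0$ and $\mu\ge0$ define
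\[
\psi^\pm=\phi^s\pm\Bigl[(C_0|s|^3+\alpha)\theta+\alpha Y+\mu\bigl(|Z'|^2+(\im Z_n)^2\bigr)\Bigr].
\]
Take $T>M/\alpha$. When $\mu=0$, Lemma \ref{lem:approx} gives $\mp\mathcal N[\psi^\pm]\ge\alpha e^{-T/2}$ for $0\le Y\le T$. The last term in $\psi^\pm$ changes the Hessian by a constant matrix of size $O(\mu)$. Hence, by \eqref{eq:schur}, for small $\mu>0$ there is $c>0$ with
\[
\det(H_\infty+4H\psi^+)\le Y^p-c,\qquad \det(H_\infty+4H\psi^-)\ge Y^p+c\qquad(0\le Y\le T).
\]
The second matrix is uniformly positive definite, because its upper left $(n-1)\times(n-1)$ block is close to the identity and its determinant is at least $c$.

Choose $R$ with $\mu R^2>M$, and let
\[
Q_j=O_j\cap\{Y<T,\ |Z'|^2+(\im Z_n)^2<R^2\}.
\]
At an interior maximum of $\phi_j-\psi^+$ in $Q_j$ we would have $0<H_j+4H\phi_j\le H_j+4H\psi^+$. Taking determinants excludes this for large $j$. Likewise, at an interior minimum of $\phi_j-\psi^-$ we would have $H_j+4H\phi_j\ge H_j+4H\psi^->0$, which is also excluded. On $\partial Q_j$ we have $\psi^--o(1)\le\phi_j\le\psi^++o(1)$, so the same holds in $Q_j$. Let $j\to\infty$, then $\mu\to0$, and then $\alpha\to0$.
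\end{proof}

\subsection{Convex boundary data}

By \eqref{eq:Bpos}, $\phi^s(0,1)=2sA(1)-s^2B(1)$ is strictly concave in $s$. The boundary values, in contrast, fit into a uniformly convex function of $(X,s)$ at an arbitrarily small cost.

\begin{lemma}\label{lem:data}
For every $\kappa>0$ there are $m,s_0>0$, $c_0\in\R$ and a smooth function $G\ge0$ on $\R^2\times\R$, bounded in $C^2$, such that
\[
F(X,s)=\tfrac12|X|^2+\tfrac12ms^2+G(X,s)
\]
has uniformly positive Hessian in $(X,s)$, and
\[
G(X,s)=g^s(X)+\gamma_s\quad\text{for }|s|\le s_0,\qquad \text{where }\gamma_s=c_0+(\kappa-\tfrac m2)s^2 .
\]
\end{lemma}

\begin{proof}
At $s=0$, the Hessian of $\frac12|X|^2+g^s+\kappa s^2$ is the form $(\xi,\nu)\mapsto|\xi+\nu\nabla g|^2+2\kappa\nu^2$. By periodicity in $X$, the Hessian remains uniformly positive for $|s|\le3s_0$ if $s_0$ is small. Choose a smooth compactly supported $\beta$ with $|\beta|\le3s_0$ and $\beta(s)=s$ for $|s|\le2s_0$.

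For $m_1>0$, choose a smooth even convex function $\omega$ which vanishes on $[0,s_0]$ and has $\omega'(s)=m_1s$ for $s\ge2s_0$. Put
\[
F=\tfrac12|X|^2+g^{\beta(s)}(X)+\kappa s^2+\omega(s)+c_0,\qquad m=m_1+2\kappa .
\]
Its Hessian is uniformly positive for $|s|\le2s_0$. For $|s|\ge2s_0$ the $X$-block is uniformly positive and $\omega''=m_1$, so the same is true there when $m_1$ is large. Finally, $G=g^\beta+\omega-\frac12m_1s^2+c_0$ is bounded in $C^2$, and it is nonnegative when $c_0$ is large.
\end{proof}

\section{Stability of eigenfunctions}

\subsection{A Liouville lemma}

Let $D\subset\C^k$ be bounded, smooth and uniformly convex. Let $u$ be its Monge--Amp\`ere eigenfunction and put $\Lambda=\lambda_k(D)^{1/k}$. For $d\ge0$, regard $u$ as a function on $D\times\C^d$. Its complex Hessian there lies in $\Gamma_k$, and the operator
\[
\mathcal Lw=\tr\bigl(a(Hu)Hw\bigr)+\Lambda w
\]
annihilates $u$. The proof of the next lemma uses the standard logarithmic Caccioppoli inequality.

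\begin{lemma}\label{lem:liouville}
Let $w_j$ be functions such that, near any given compact subset of $D\times\C^d$ and for all large $j$, $w_j$ is smooth and positive and $\mathcal Lw_j\le0$. Then, along a subsequence, there are $\zeta_j\in\C^d$ and $c_j>0$ with $c_jw_j(\cdot,\zeta_j)\to|u|$ almost everywhere in $D$.
\end{lemma}

\begin{proof}
The tensor $T_{k-1}(Hu)$ is divergence free. So $\tr(T_{k-1}(Hu)Hw)=\dv(\mathcal A\nabla w)$ for a real symmetric matrix $\mathcal A(z)>0$, which is bounded because $u\in C^{1,1}(\overline D)$. The quotient $f_j=w_j/|u|$ satisfies $\dv(u^2\mathcal A\nabla f_j)\le0$. For a cutoff $\chi$ and large $j$, testing with $\chi^2/f_j$ gives
\begin{equation}\label{eq:cacc}
\int\chi^2u^2\mathcal A(\nabla\log f_j,\nabla\log f_j)\le4\int u^2\mathcal A(\nabla\chi,\nabla\chi).
\end{equation}
Let $D_l=\{z\in D:\operatorname{dist}(z,\partial D)>1/l\}$. Take $\chi=\chi_1(z)\chi_2(\zeta)$, where
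\[
\chi_1=1\text{ on }D_l,\qquad |\nabla\chi_1|\le Cl,\qquad \int\chi_2^2=1,\qquad \int|\nabla\chi_2|^2\le\frac1l .
\]
The factor $\chi_2$ is omitted if $d=0$. Since $|u|\le C/l$ on $D\setminus D_l$ and $|D\setminus D_l|\le C/l$, the right side of \eqref{eq:cacc} is at most $C/l$. Hence, for a large $j=j(l)$, some $\zeta_j$ satisfies
\[
\int_{D_l\times\{\zeta_j\}}u^2\mathcal A(\nabla\log f_j,\nabla\log f_j)\le C/l .
\]
By Poincar\'e's inequality, $\log f_j(\cdot,\zeta_j)$ minus its mean over a fixed ball tends to $0$ in $L^2_{\rm loc}(D)$. A subsequence converges almost everywhere.
\end{proof}

\subsection{The ball case}

Let $u_\B$ be the solution of $\det Hu=\lambda|u|^p$ on $\B\subset\C^n$ with zero boundary values. Here $\lambda=\lambda_n(\B)$ if $p=n$, and $\lambda=1$ if $p=0$. By uniqueness $u_\B=U(|z|^2)$, and
\[
(U')^{n-1}(U'+rU'')=\lambda|U|^p .
\]
If $p=0$, then $U(r)=r-1$. If $p=n$, Hopf's lemma allows us to normalize $U'(1)=1$. In both cases $U''$ is bounded near $r=1$, and
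\begin{equation}\label{eq:radial}
U'+rU''=\lambda(1-r)^p(1+o(1))\qquad(r\uparrow1).
\end{equation}

\begin{lemma}\label{lem:stability}
Let $D_j$ be smooth strongly pseudoconvex domains with $\B_{1-\eta_j}\subset D_j\subset\B$ and $0<\eta_j\to0$. Let $u_j$ be the Monge--Amp\`ere eigenfunction of $D_j$, suitably normalized, if $p=n$. Let $u_j$ solve $\det Hu_j=1$ with zero boundary values if $p=0$. Then $|u_j-u_\B|\le C\eta_j$ in $D_j$.
\end{lemma}

\begin{proof}
Put $h_j=u_j-u_\B$, so that $0\le h_j\le C\eta_j$ on $\partial D_j$. For $p=0$ the solution is smooth by \cite{CKNS}, and the comparison principle gives the claim.

For $p=n$, normalize $u_j$ by $\int_{\B_{1/2}}h_j=0$ and put $M_j=\sup|h_j|$. Suppose that $\eta_j/M_j\to0$ along a subsequence. The numbers $\Lambda=\lambda^{1/n}$ and $\Lambda_j=\lambda_n(D_j)^{1/n}$ satisfy $\Lambda\le\Lambda_j\le\Lambda+C\eta_j$. By \eqref{eq:garding},
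\begin{align}
\tr\bigl(a(Hu_\B)Hh_j\bigr)&\ge\Lambda_j|u_j|-\Lambda|u_\B|\ge-\Lambda h_j,\label{eq:sub}\\
\tr\bigl(a(Hu_j)Hh_j\bigr)&\le\Lambda_j|u_j|-\Lambda|u_\B|\le C(|h_j|+\eta_j).\notag
\end{align}
Applying \eqref{eq:ABP} to $h_j$ and to $-h_j$, we get
\begin{equation}\label{eq:Mj}
M_j\le C\bigl(\eta_j+\|h_j\|_{L^{2n}(D_j)}\bigr).
\end{equation}
Since $\tr a\ge1$, inequality \eqref{eq:sub} and the maximum principle also give
\[
h_j\le C\eta_j+\Lambda M_j(1-|z|^2)\le C\eta_j+C_1M_j|u_\B| .
\]
Thus $w_j=(C_1+1)|u_\B|-h_j/M_j$ is at least $|u_\B|-o(1)$, and $\mathcal Lw_j\le0$ by \eqref{eq:sub}. Apply Lemma \ref{lem:liouville} with $D=\B$ and $d=0$. The $w_j$ are uniformly bounded, so the numbers $1/c_j$ are bounded. Along a subsequence, $h_j/M_j$ therefore converges almost everywhere to a multiple of $u_\B$. By the normalization and dominated convergence, this multiple is zero. Then $\|h_j/M_j\|_{L^{2n}}\to0$, contrary to \eqref{eq:Mj}.
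\end{proof}

\section{Proof of Theorem \ref{thm:nonconvex}}

We first treat $k=n\ge3$, for $p=n$ and $p=0$ together. Apply Lemma \ref{lem:data} with $\kappa=B(1)/2$. Let $\eps\to0$ along a sequence, and put
\[
\delta=\eps^{1/4},\qquad \ell^2=2^p\lambda\,\eps^{p+2}.
\]
In particular $\ell\le C\eps=C\delta^4$.

\subsection{Construction of the domain}

Let $q(z')=z_1^2+\dots+z_{n-1}^2$, and define
\[
\Psi(z)=\Bigl(z',\,z_n+\tfrac{1-\delta}2q(z')\Bigr),\qquad \rho=|\Psi|^2-1,\qquad P=(0,\dots,0,1).
\]
The map $\Psi$ is an automorphism of $\C^n$ with Jacobian $1$. The real Hessian of $\rho$ is
\[
D^2\rho(V,V)=2|\Psi'(z)V|^2+2(1-\delta)\re\bigl(q(V')\overline{\Psi_n(z)}\bigr).
\]
On $\{\rho\le0\}$ this is at least $2\delta|\Psi'(z)V|^2$. That set is connected, so it is convex. At $P$,
\begin{equation}\label{eq:hessP}
D^2\rho(P)(V,V)=(4-2\delta)|\re V'|^2+2\delta|\im V'|^2+2|V_n|^2 .
\end{equation}

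Fix a cutoff $0\le\chi_0\le1$ supported in $\B_2$ and equal to $1$ on $\B$. Set $\chi(z)=\chi_0((z-P)/\delta^2)$ and
\[
W(z)=4\ell^2\,G\Bigl(\frac{x_1}\ell,\frac{x_2}\ell,\sqrt{\frac\delta{2m}}\,\frac{y_1}\ell\Bigr),\qquad
\tilde\rho=\rho+\chi W,\qquad \Omega=\{\tilde\rho<0\}.
\]

\begin{lemma}\label{lem:domain}
For small $\eps$, we have $D^2\tilde\rho>0$ on $\{\rho\le0\}$. The domain $\Omega$ is smooth and uniformly convex, and $\B_{1-C\ell^2}\subset\Psi(\Omega)\subset\B$.
\end{lemma}

\begin{proof}
Let $v=(\re V_1,\re V_2,\sqrt{\delta/(2m)}\,\im V_1)$. By \eqref{eq:hessP}, the part of the form $D^2\rho(P)+D^2W$ involving these three variables is
\[
4D^2_{X,s}F(v,v)-2\delta(v_1^2+v_2^2).
\]
The remaining part is diagonal, with entries at least $2\delta$. So both $D^2\rho(P)+D^2W$ and $D^2\rho(P)$ are at least $c\delta I$, and hence so is $D^2\rho(P)+\chi D^2W$.

On the support of $\chi$ we have $D^2\rho=D^2\rho(P)+O(\delta^2)$. The terms of $D^2(\chi W)$ containing derivatives of $\chi$ are $O(\ell\delta^{-2}+\ell^2\delta^{-4})=O(\delta^2)$. This proves the first assertion. The others follow because $\{\rho\le0\}$ is convex, $\tilde\rho(0)<0$ and $0\le\chi W\le C\ell^2$.
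\end{proof}

\subsection{The Monge--Amp\`ere case}

Let $u$ be the solution on $\Omega$. Since $\Psi$ has Jacobian $1$, the function $\hat u=u\circ\Psi^{-1}$ solves the same equation on the strongly pseudoconvex domain $\Psi(\Omega)$. By Lemmas \ref{lem:stability} and \ref{lem:domain}, after normalization,
\begin{equation}\label{eq:close}
|\hat u-u_\B|\le C\ell^2,\qquad \det H\hat u=(\lambda+o(1))|\hat u|^p .
\end{equation}

Fix a small $|s|<s_0$. Let $b_s=(i\ell s\sqrt{2m/\delta},0,\dots,0)\in\C^{n-1}$, and rescale by
\[
\zeta=(b_s+\ell Z',\,1-\eps Z_n),\qquad
\phi_\eps(Z)=\frac{\hat u(\zeta)-u_\B(\zeta)}{4\ell^2}-\gamma_s .
\]
Let $O_\eps=\{Z:\zeta\in\Psi(\Omega)\}\subset\{Y>0\}$, and let $H_\eps$ be the complex Hessian of $\ell^{-2}u_\B$ in the variable $Z$. We check the hypotheses of Lemma \ref{lem:compare}. The functions $\phi_\eps$ are uniformly bounded by \eqref{eq:close}. For bounded $Z$,
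\[
|\zeta'|^2=O(\ell^2/\delta)=o(\eps),\qquad 1-|\zeta|^2=2\eps Y+o(\eps).
\]

First, consider $H_\eps$. We have $(u_\B)_{i\bar j}=U'\delta_{ij}+U''\bar\zeta_i\zeta_j$. So the upper left block of $H_\eps$ tends to the identity, and the mixed entries are $O(\eps|\zeta'|/\ell)=O(\eps/\sqrt\delta)$. By \eqref{eq:radial}, the last entry is
\[
\frac{\eps^2}{\ell^2}\bigl(U'+|\zeta|^2U''-|\zeta'|^2U''\bigr)=Y^p+o(1).
\]
Hence $H_\eps-H_\infty\to0$.

Second, $H_\eps+4H\phi_\eps$ is the complex Hessian of $\ell^{-2}\hat u$ in $Z$. It is positive definite. Since $|\hat u|=2\eps Y+o(\eps)$, its determinant is
\[
\frac{\eps^2}{\ell^2}(\lambda+o(1))|\hat u|^p=Y^p+o(1).
\]

Third, consider the boundary values. For bounded $Z$, the point $z=\Psi^{-1}(\zeta)$ satisfies $|z-P|=O(\eps^{7/8})=o(\delta^2)$, so $\chi(z)=1$. On $\partial O_\eps$ we therefore have
\[
\hat u=0,\qquad 1-|\zeta|^2=4\ell^2G\bigl(X,s+O(\sqrt\delta)\bigr).
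\]
It follows that $Y=o(1)$ and $\phi_\eps=g^s+o(1)=\phi^s+o(1)$ there.

Lemma \ref{lem:compare} now yields
\begin{equation}\label{eq:limit}
|\phi_\eps-\phi^s|\le4C_0|s|^3+o(1)\quad\text{on bounded subsets of }O_\eps .
\end{equation}

We evaluate $u$ at the points
\[
z^s=\bigl(b_s,\ 1-\eps-4sA(1)\ell^2\bigr),
\]
which depend affinely on $s$. Since $q(b_s)=-|b_s|^2$, we have $\Psi(z^s)=(b_s,1-\eps+e_s)$ with
\[
e_s=-4sA(1)\ell^2-\tfrac{1-\delta}2|b_s|^2=O(\ell^2/\delta).
\]
The corresponding rescaled point has $Z'=0$ and $Z_n\to1$. Using $\delta|b_s|^2=2ms^2\ell^2$ and $\eps|e_s|+e_s^2=o(\ell^2)$, we find
\[
|\Psi(z^s)|^2=(1-\eps)^2+\bigl(2ms^2-8sA(1)\bigr)\ell^2+o(\ell^2).
\]
In particular $z^s\in\Omega$. As $U'(1)=1$, equations \eqref{eq:phis} and \eqref{eq:limit} give
\begin{align*}
\frac{u(z^s)-U((1-\eps)^2)}{4\ell^2}
&=\Bigl(\frac m2s^2-2sA(1)\Bigr)+\gamma_s+\bigl(2sA(1)-s^2B(1)\bigr)+E_s\\
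&=c_0-\frac{B(1)}2s^2+E_s,
\end{align*}
where $|E_s|\le4C_0|s|^3+o(1)$. Fix a small $s>0$ with $8C_0s<B(1)$, and use this formula at $-s$, $0$ and $s$. For small $\eps$ we obtain
\begin{equation}\label{eq:defect}
u(z^0)>\max\{u(z^{-s}),u(z^s)\},\qquad z^0=\tfrac12(z^{-s}+z^s).
\end{equation}
So $u$ has a nonconvex sublevel set. This proves the theorem for $k=n$, and for the equation $\det Hu=1$.

\subsection{The case $3\le k<n$}

Let $D\subset\C^k$ be the domain just constructed for the eigenvalue problem in dimension $k$. Let $\tilde\rho$ be its defining function and $u$ its eigenfunction. For large $j$ the domains
\[
\Omega^j=\Bigl\{(z,\zeta)\in D\times\C^{n-k}:\ \tilde\rho(z)+\frac{1+|\zeta|^2}j<0\Bigr\}
\]
are smooth, uniformly convex and relatively compact in $D\times\C^{n-k}$, which they exhaust. Let $u_j$ be their $\sigma_k$-eigenfunctions. By \eqref{eq:mono} with $u'=u$, we have $\lambda_k(\Omega^j)\ge\lambda_k(D)$. Then \eqref{eq:garding} gives $\mathcal L(-u_j)\le0$. By Lemma \ref{lem:liouville}, $c_ju_j(\cdot,\zeta_j)\to u$ almost everywhere along a subsequence.

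If every $u_j$ had convex sublevel sets, then $u(\frac{z+w}2)\le\max\{u(z),u(w)\}$ would hold for almost all pairs $z,w\in D$. By continuity it would hold for all pairs, contradicting \eqref{eq:defect}. \qed

\section{The Brunn--Minkowski inequality}

Put $r_i=\lambda_k(\Omega_i)^{-1/(2k)}$, $r=(1-t)r_0+tr_1$ and $t'=tr_1/r$. Then
\[
\Omega_t/r=(1-t')\,\Omega_0/r_0+t'\,\Omega_1/r_1 .
\]
To study \eqref{eq:BM} and its equality case we may therefore assume that
\begin{equation}\label{eq:normal}
\lambda_k(\Omega_0)=\lambda_k(\Omega_1)=1 .
\end{equation}
The inequality then reads $\lambda_k(\Omega_t)\le1$. Homothetic domains clearly give equality.

\subsection{The energy of the negative part}

For $\varphi\in\mathcal P$ put $e(\varphi)=\mathcal E(\varphi^+)-\mathcal E(\varphi)$.

\begin{lemma}\label{lem:negative}
If $\varphi\in\mathcal P$ and $\{\varphi<0\}$ lies in a bounded convex domain $K$, then
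\[
e(\varphi)=\int\varphi^-(dd^c\varphi)^n\ge\lambda_n(K)\int(\varphi^-)^{n+1}.
\]
\end{lemma}

\begin{proof}
The difference $\varphi^+-\varphi$ vanishes outside the open set $\{\varphi<0\}$, and $\varphi^+=0$ on that set. So only the term $j=0$ survives in \eqref{eq:energy}. This is the identity.

Let $\varphi_j=\varphi*\eta_j+\eps_j(1+|z|^2)$, with standard radial mollifiers $\eta_j$ and $\eps_j\downarrow0$. These functions are smooth and strictly plurisubharmonic, and they decrease to $\varphi$. Applying Sard's theorem to $(\varphi*\eta_j)/(1+|z|^2)$, we choose $\eps_j$ so that $0$ is a regular value of $\varphi_j$. Each component $D$ of $\{\varphi_j<0\}$ is then a smooth strongly pseudoconvex subdomain of $K$, so $\lambda_n(D)\ge\lambda_n(K)$. Summing \eqref{eq:rayleigh} over the components gives
\[
\int\varphi_j^-(dd^c\varphi_j)^n\ge\lambda_n(K)\int(\varphi_j^-)^{n+1}.
\]
By the Bedford--Taylor theorem for decreasing sequences \cite{BT}, the measures $\varphi_j^+(dd^c\varphi_j)^n$ and $\varphi_j(dd^c\varphi_j)^n$ converge weakly to the corresponding measures for $\varphi$. Their difference is supported in $\overline K$, so we may pass to the limit.
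\end{proof}

\subsection{Proof of Theorem \ref{thm:logBM}}

To prove \eqref{eq:logBM}, we approximate from inside and assume that the balanced domains $\Omega_i=\{N_i<1\}$ are smooth and uniformly convex. Their eigenfunctions $u_i$ are invariant under $z\mapsto e^{i\theta}z$, by uniqueness. Normalize them so that the integrals $\int|u_i|\det Hu_i$ have a common value $e_0$. The $u_i$ are Lipschitz. After multiplying both by the same small constant, we may thus assume $u_i\ge\log N_i$ in $\Omega_i$. Then
\[
\varphi_i=\begin{cases}u_i&\text{in }\Omega_i,\\ \log N_i&\text{in }\C^n\setminus\Omega_i\end{cases}
\]
belongs to $\mathcal P$, and $e(\varphi_i)=e_0$. Let $(\varphi_t)$ be the geodesic from $\varphi_0$ to $\varphi_1$. By maximality it is also invariant under $z\mapsto e^{i\theta}z$.

First, we locate the negative set. By \eqref{eq:logsum}, $\max(\log N_t,-M)$ is a subgeodesic. For large $M$ it lies below $\varphi_i$ at $t=i$. Hence $\varphi_t\ge\log N_t$, and $\{\varphi_t<0\}\subset K_t$.

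Second, we bound the energy. The family $(\varphi_t^+)$ is a subgeodesic. By Theorem \ref{thm:geodesic}, $e(\varphi_t)$ is a convex function minus an affine function of $t$. So $e(\varphi_t)\le e_0$.

Third, we bound $I(t)=\int(\varphi_t^-)^{n+1}$ from below. The set
\[
\mathcal D=\{(\tau,z):0<\re\tau<1,\ \varphi_{\re\tau}(z)<0\}
\]
is pseudoconvex. Its slices contain $0$, since $\varphi_t(0)$ is convex in $t$. They are stable under multiplication by $c$ for $|c|\le1$, since a radial subharmonic function on $\C$ is nondecreasing. The weight $\psi=-(n+1)\log(-\varphi_{\re\tau})$ is plurisubharmonic on $\mathcal D$. By Theorem \ref{thm:prekopa}, $\log I$ is concave on $(0,1)$. It is continuous on $[0,1]$, and $I(i)=e_0/\lambda_n(\Omega_i)$.

Lemma \ref{lem:negative} now gives
\[
\lambda_n(K_t)\le\frac{e(\varphi_t)}{I(t)}\le\frac{e_0}{I(0)^{1-t}I(1)^t}=\lambda_n(\Omega_0)^{1-t}\lambda_n(\Omega_1)^t ,
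\]
which is \eqref{eq:logBM}.

Return to arbitrary bounded balanced convex domains, normalized by \eqref{eq:normal}. Then $\lambda_n(\Omega_t)\le\lambda_n(K_t)\le1$, which is \eqref{eq:BM}. If equality holds, the strict monotonicity proved in Lemma \ref{lem:strict} forces $K_t=\Omega_t$. Comparing support functions gives $(1-t)h_0+th_1\le h_0^{1-t}h_1^t$. Hence $h_0=h_1$. \qed

\subsection{Proof of Theorem \ref{thm:equality}}

We recall what we need from \cite{CLM}. Let $R=\frac12\binom{I}{iI}$, so that $Hv=R^*(D^2v)R$. For a positive definite real symmetric $2n\times2n$ matrix $A$ and $0\ne q\in\C^n$, put
\[
S(A)=\sigma_2(R^*A^{-1}R),\qquad L(A)=\tr\bigl((I-qq^*/|q|^2)R^*A^{-1}R\bigr).
\]
Then $\sigma_2(R^*A^{-1}R-qq^*)=S-|q|^2L$. The proof of \cite[Theorem 3.3]{CLM} shows that $L/S$ and $1/L$ are concave. In particular $J=S/L-1/L$ is convex.

Assume \eqref{eq:normal} and $\lambda_2(\Omega_t)=1$. By \cite[Theorem 1.1]{CLM}, $v_i=-\log(-u_i)$ has positive definite real Hessian. Its Legendre transform $v_i^*$ is smooth on $\R^{2n}$, and $Dv_i^*$ maps $\R^{2n}$ onto $\Omega_i$. Define $w$ by $w^*=(1-t)v_0^*+tv_1^*$. Then $\tilde u=-e^{-w}$ is smooth in $\Omega_t$ and tends to $0$ at the boundary.

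At a nonzero point of $\R^{2n}$, with associated complex gradient $q$, put
\[
A_s=(1-s)D^2v_0^*+sD^2v_1^* .
\]
The equations for $u_0$ and $u_1$ say that $J(A_0)=J(A_1)=|q|^2$. Hence $J(A_t)\le|q|^2$. By continuity at the critical point of $w$, this means
\begin{equation}\label{eq:super}
\sigma_2(H\tilde u)\le\tilde u^2\quad\text{in }\Omega_t .
\end{equation}

We claim that equality holds in \eqref{eq:super}. We use the admissible replacement of \cite{CLM}. Choose a smooth $f$ with $\tilde u^2<f<\tilde u^2+\eps$ on $\overline{\Omega_t}$. By \cite[Theorem 1.1]{CP} there is a smooth admissible $\varphi$ with $\sigma_2(H\varphi)=f$ and zero boundary values. By \eqref{eq:super}, $\varphi-\tilde u$ has no interior maximum, so $\varphi\le\tilde u$. Now \eqref{eq:rayleigh} gives
\[
\int|\varphi-\tilde u|^3\le\int|\varphi|(\varphi^2-\tilde u^2)\le\eps\int|\varphi| .
\]
Thus $\varphi\to\tilde u$ in $L^3$ as $\eps\to0$. For $c>0$ the set $\{M\in\Gamma_2:\sigma_2(M)\ge c\}$ is closed and convex. On any ball where $\tilde u^2\ge c$ it contains $H\varphi$, and hence also the distributional limit $H\tilde u$. This proves the claim.

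It follows that $J(A_t)=|q|^2$, so the convex function $J(A_s)$ is constant on $[0,1]$. Its convex summands $S/L$ and $-1/L$ are then affine in $s$. A positive affine function with concave reciprocal is constant. So $S/L$ is constant, and therefore $L$ and $S$ are constant.

Write $S(A_s)=\sum_{|\alpha|=2}\det M_\alpha$, where $M_\alpha=R_\alpha^*A_s^{-1}R_\alpha$ and $R_\alpha$ consists of the two columns of $R$ indexed by $\alpha$. Put $E=A_1-A_0$ and $Q_\alpha=A_s^{-1/2}EA_s^{-1}R_\alpha$. Then
\[
M_\alpha'=-(A_s^{-1/2}R_\alpha)^*Q_\alpha,\qquad M_\alpha''=2Q_\alpha^*Q_\alpha,\qquad M_\alpha'M_\alpha^{-1}M_\alpha'\le Q_\alpha^*Q_\alpha .
\]
The last inequality is a Schur complement bound for a Gram matrix, as in \cite[Lemma 3.1]{CLM}. Consequently
\[
(\det M_\alpha)''\ge\det M_\alpha\,(\log\det M_\alpha)''\ge\det M_\alpha\,\tr(M_\alpha^{-1}Q_\alpha^*Q_\alpha).
\]
Since $S$ is constant, every $Q_\alpha$ vanishes, so $EA_s^{-1}R=0$. The matrix $EA_s^{-1}$ is real, and the real and imaginary parts of the columns of $R$ span $\R^{2n}$. Hence $E=0$. Thus $v_1^*-v_0^*$ is affine, and $\Omega_1$ is a translate of $\Omega_0$. \qed

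\section{Appendix}

We prove the strict monotonicity used in Theorem \ref{thm:logBM}.

\begin{lemma}\label{lem:strict}
If $K\subsetneq K'$ are bounded convex domains in $\C^n$, then $\lambda_n(K')<\lambda_n(K)$.
\end{lemma}

\begin{proof}
Fix a closed ball $Q\subset K'\setminus\overline K$. Exhaust $K$ and $K'$ by smooth uniformly convex domains $D_j\Subset D_j'$. Let $u_j$ be the eigenfunction of $D_j$ with $\sup|u_j|=1$, extended by zero. Choose a smooth $f_j$ with $0<f_j-\lambda_n(D_j)|u_j|^n<1/j$. By \cite{CKNS} there is a smooth plurisubharmonic $\varphi_j$ on $\overline{D_j'}$ with $\det H\varphi_j=f_j$ and zero boundary values. By comparison $\varphi_j\le u_j$, so $M_j=\sup|\varphi_j|\ge1$.

Since $f_j^{1/n}\le C|\varphi_j|+j^{-1/n}$, estimate \eqref{eq:ABP} gives $M_j\le C\|\varphi_j\|_{L^{2n}}$ for large $j$. Hence $\int_E|\varphi_j|\ge cM_j$ for a fixed compact set $E\subset K'$ with $|K'\setminus E|$ small. The function $|\varphi_j|$ is superharmonic, so the weak Harnack inequality gives $|\varphi_j|\ge c'M_j$ on $Q$. Thus, for some $c''>0$ independent of $j$,
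\[
\int_{D_j}|\varphi_j|^{n+1}\le(1-c'')\int_{D_j'}|\varphi_j|^{n+1},\qquad
\int_{D_j'}|\varphi_j|\le C\int_{D_j'}|\varphi_j|^{n+1}.
\]
Inserting $\varphi_j$ into \eqref{eq:rayleigh} and using $|u_j|\le|\varphi_j|$, we get $\lambda_n(D_j')\le(1-c'')\lambda_n(D_j)+C/j$. Let $j\to\infty$.
\end{proof}

\end{document}
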